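\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{GHZ Distribution in Planar Quantum Repeater Networks: The Three-User Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distribution of Greenberger--Horne--Zeilinger (GHZ) states and conference keys over a network of Bell pairs in which most nodes are repeaters. Arbitrary local operations and classical communication (LOCC) are allowed. For every planar network with three users on a common face, with any number of repeaters and any link capacities, we determine the capacity region for distributing GHZ states and pairwise entanglement simultaneously. The region is described by three minimum cuts $\lambda_1,\lambda_2,\lambda_3$ and the minimum three-way cut $W$. In particular, the GHZ and conference key capacities both equal $\min(\lambda_1,\lambda_2,\lambda_3,W/2)$, a rate that Steiner tree packing does not always reach. The proposed scheme routes three pairwise flows so that they overlap on every face, and converts this routing into commuting Pauli measurements through a Schur complement. We further show that the corresponding formula fails for five users, by finding the exact capacity of a planar network that lies strictly below its partition bound.
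\end{abstract}

\begin{IEEEkeywords}
Quantum repeater network, GHZ state, conference key agreement, multiway cut, planar graph, stabilizer state.
\end{IEEEkeywords}

\section{Introduction}

Long-distance quantum communication relies on repeaters, which turn entanglement on short links into entanglement between remote users. The basic model is a graph whose edges supply Bell pairs and whose nodes perform local operations and classical communication (LOCC). For two users this model is fully understood. The capacity is the minimum cut, and entanglement swapping along a maximum flow achieves it \cite{Pirandola,AzumaKato}.

The natural next task is to distribute Greenberger--Horne--Zeilinger (GHZ) states, or conference keys, to more than two users. Networks \emph{without} repeaters were settled only recently. Neumann \emph{et al.} \cite{Neumann} proved a partition bound for schemes that measure before communicating. Sun \cite{Sun} proved it for all LOCC schemes and thereby obtained the capacity; see also Shekhar and Elkouss \cite{Shekhar}. For Bell-pair networks in which every node is a user, these works show that packing spanning trees is optimal.

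Much less is known in the presence of repeaters. The authors in \cite{BaumlAzuma,Bauml} bounded the capacity from above by the minimum cut between users and from below by packing Steiner trees. These bounds can be nearly a factor of two apart. Other lower bounds follow from classical key agreement with helpers \cite{CN} and from simulating linear network codes \cite{Kobayashi}. Tree-like networks were treated in \cite{Neumann}, and fully connected users assisted by a single repeater were studied in \cite{Ishihara}. The converse of \cite{Sun} remains valid with repeaters, but tree packing no longer meets it. To our knowledge, the capacity has been open even for three users on the boundary of a grid with unequal links.

In this work, we solve the three-user problem for all planar networks whose users lie on a common face. The main difficulty is achievability. If $m$ Bell pairs are routed between every two users, only $3m/2$ GHZ states can be distilled from them \cite{Sun}. We show that the same links yield $2m$ GHZ states when the three flows overlap enough on every face of the network. We then prove that flows with this overlap exist whenever the outer bound is satisfied.

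Our contributions are as follows.
\begin{itemize}
\item We determine the capacity region for GHZ states and pairwise Bell pairs, and show that it equals the region for conference and pairwise keys. No restriction is placed on the number of repeaters or on the link capacities.
\item As a consequence, we obtain the optimal distribution rate of every tripartite stabilizer state over these networks.
\item We give a planar network with five users on a common face whose capacity is exactly $25/8$, while its partition bound is $13/4$. The three-user formula therefore does not extend to an arbitrary number of users.
\end{itemize}

Section II describes the model, and Section III gives the outer bound. Section IV establishes the three-user capacity region. Section V treats the five-user network, and Section VI concludes the paper.

\emph{Notation}: Logarithms have base $2$. For a prime $q$, $\Fq$ is the field with $q$ elements. The Schatten norms and quasi-norms are denoted by $\|\mathbf A\|_p$, $0<p\le\infty$. For a tensor, $\|\cdot\|_2$ is the Euclidean norm of its entries. For a vector, $\|\cdot\|_1$ is the $\ell_1$ norm, and $\mathbf e_i$ is the $i$-th unit vector. User indices are taken modulo the number of users.

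\section{System Model}

\subsection{Network Model}
Let $G=(V,E)$ be a finite connected graph with capacities $c_e>0$. The $K$ nodes $t_1,\dots,t_K$ are \emph{users}, and all other nodes are \emph{repeaters}. At block length $n$, the ends of edge $e$ share $\lfloor nc_e\rfloor$ Bell pairs. The joint state of all pairs is denoted by $|\Phi\rangle$.

For a partition $\mathcal P$ of $V$, let $c(\mathcal P)$ be the total capacity of the edges joining different parts. When $K=3$, we let $\lambda_i$ be the minimum capacity of a cut separating $t_i$ from the other two users. We let $W$ be the minimum capacity of a \emph{three-way cut}, i.e., of an edge set whose removal separates every two users.

\subsection{LOCC Schemes}
A scheme has finitely many rounds. In each round, one node applies a local quantum instrument, chosen according to the earlier messages, and broadcasts the outcome. By inserting empty messages, we may fix the order of the speakers. The transcript is denoted by $F$.

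If each node $v$ finally measures its system and obtains $Y_v$, then
\begin{equation}\label{eq:effects}
\Pr(F=f,\,Y_V=y)=\langle\Phi|\bigotimes_{v\in V}\Gamma_v(f,y_v)|\Phi\rangle ,
\end{equation}
where the operator $\Gamma_v(f,y_v)\ge0$ acts on the initial qubits of $v$.

\subsection{Capacity Regions}
Let $K=3$. A tuple $(R,r_1,r_2,r_3)$ is \emph{achievable for entanglement} if the users can output $\lfloor nR\rfloor$ GHZ states together with $\lfloor nr_i\rfloor$ Bell pairs between $t_{i+1}$ and $t_{i+2}$, for each $i$. The trace distance to this target, averaged over $F$, must vanish as $n\to\infty$.

The tuple is \emph{achievable for keys} if the users can output a common key and three pairwise keys of these lengths. The joint law of the outputs and $F$ must approach, in total variation, one in which the keys agree among their holders and are uniform and independent of each other and of $F$.

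The closures of the two sets of tuples are denoted by $\mathcal R_{\rm ent}$ and $\mathcal R_{\rm key}$. Measuring the target state shows that $\mathcal R_{\rm ent}\subseteq\mathcal R_{\rm key}$. For any $K$, the capacities $C_{\rm GHZ}\le C_{\rm key}$ are defined in the same way, without the pairwise outputs.

\section{An Outer Bound}

For ordinary partitions, the bounds in this section are due to Sun \cite[Sec.~3]{Sun}. We include the short proof because Section V needs a version for fractional partitions, which play a similar role in classical key agreement \cite{CN}.

For $C\subseteq V$, define
\[
P_C(f,y_C)=\langle\Phi|\bigotimes_{v\in C}\Gamma_v(f,y_v)\otimes I_{V\setminus C}|\Phi\rangle .
\]
A \emph{fractional partition} is a family of weights $\mu_C\ge0$ with $\sum_{C\ni v}\mu_C=1$ for every node $v$.

\begin{lemma}\label{lem:outer}
For every scheme and every fractional partition,
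\[
\sum_C\mu_C H(Y_C|F)-H(Y_V|F)\le
\mathbb E\log\frac{P_V(F,Y_V)}{\prod_C P_C(F,Y_C)^{\mu_C}} .
\]
\end{lemma}
\begin{proof}
Let $p$ be the law in \eqref{eq:effects}. Let $\pi_C(f)$ be the product of $p(f_j|f_1,\dots,f_{j-1})$ over the rounds $j$ whose speaker is in $C$. Then $p(f)=\pi_C(f)\pi_{V\setminus C}(f)=\prod_D\pi_D(f)^{\mu_D}$.

The function $\pi_{V\setminus C}(f)P_C(f,y_C)$ is a probability distribution. It describes the experiment in which the nodes in $C$ follow the scheme, while the other messages are drawn from $p(f_j|f_1,\dots,f_{j-1})$ without any measurement. On histories of probability zero these laws are chosen arbitrarily. Nonnegativity of the relative entropy of $p(f,y_C)$ with respect to this distribution gives
\[
H(Y_C|F)\le\mathbb E\log\pi_C(F)-\mathbb E\log P_C(F,Y_C).
\]
Sum these inequalities with weights $\mu_C$, and subtract $H(Y_V|F)=\mathbb E\log p(F)-\mathbb E\log P_V(F,Y_V)$.
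\end{proof}

Let $C$ and $D$ be disjoint, and let $d$ be the Schmidt rank of the Bell pairs between them. Averaging over all other qubits leaves positive $d\times d$ operators $\mathbf A$ and $\mathbf B$ with $P_C=\tr\mathbf A/d$, $P_D=\tr\mathbf B/d$, and
\[
P_{C\cup D}=\tr(\mathbf A\mathbf B^T)/d\le d\,P_CP_D .
\]
Hence $P_V\le2^{nc(\mathcal P)}\prod_{C\in\mathcal P}P_C$ for every partition $\mathcal P$, and Lemma~\ref{lem:outer} yields
\begin{equation}\label{eq:tc}
\sum_{C\in\mathcal P}H(Y_C|F)-H(Y_V|F)\le n\,c(\mathcal P).
\end{equation}

Let each user output its keys and each repeater output a constant. By continuity of conditional entropy, \eqref{eq:tc} gives the \emph{partition bound}
\begin{equation}\label{eq:partition}
C_{\rm key}\le\min_{\mathcal P}\frac{c(\mathcal P)}{|\mathcal P|-1},
\end{equation}
where $|\mathcal P|\ge2$ and every part contains a user. For $K=3$, partitions into two and three parts show in the same way that every tuple in $\mathcal R_{\rm key}$ satisfies
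\begin{subequations}\label{eq:outer}
\begin{align}
R+r_{i+1}+r_{i+2}&\le\lambda_i,\quad i=1,2,3,\label{eq:cut}\\
2R+r_1+r_2+r_3&\le W.\label{eq:three}
\end{align}
\end{subequations}

\section{Planar Networks with $K=3$}

In this section, $G$ is planar and the three users lie on a common face. We construct a scheme that achieves \eqref{eq:outer}.

\subsection{Preliminaries}

Fix a rate tuple and write
\[
m=R/2,\qquad m_i=m+r_i .
\]
Place a new vertex $\infty$ in the common face and join it to each $t_i$ by an auxiliary edge of capacity $m_{i+1}+m_{i+2}$. Call the resulting plane graph $G^+$, and let $G^*$ be its dual. The \emph{length} of a dual edge is the capacity of the edge it crosses.

Let $p_i$ be the face at $\infty$ between the edges $t_{i+1}\infty$ and $t_{i+2}\infty$. Since $G$ is connected, no auxiliary edge is a bridge, so $p_1,p_2,p_3$ are distinct. The dual of $t_i\infty$ joins $p_{i+1}$ and $p_{i+2}$. These three \emph{boundary edges} bound a face of $G^*$.

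Suppose that $m$, $r_i$ and $c_e$ are integers. We call a map $\bk=(k_1,k_2,k_3)$ from the vertices of $G^*$ to $\mathbb Z^3$ an \emph{admissible labeling} if the following conditions hold.
\begin{enumerate}
\item[(L1)] $0\le k_i\le m_i$ everywhere, and $\bk(p_i)=m_i\mathbf e_i$.
\item[(L2)] $\|\bk(v)-\bk(v')\|_1\le c_e$ whenever $v$ and $v'$ are the faces on the two sides of an edge $e\in E$.
\item[(L3)] $k_1+k_2+k_3\ge m$ everywhere.
\end{enumerate}

Conditions (L1) and (L2) use the familiar description of planar flows by face potentials \cite{Hassin}. They say that $k_i$ defines a flow of value $m_i$ between $t_{i+1}$ and $t_{i+2}$, and that the three flows fit in the network together. Condition (L3) is the overlap requirement: every face must be enclosed by at least $m$ units of flow.

As an example, take three repeaters forming a triangle with links of capacity $1$. Join the $i$-th repeater to $t_{i+1}$ and $t_{i+2}$ by links of capacity $2$. Then $\lambda_i=4$ and $W=8$. Table~\ref{tab:ex} gives an admissible labeling for $R=4$ and $r_i=0$. In contrast, the total capacity is $15$ and every tree connecting the users has at least four edges, so Steiner tree packing gives at most $15/4$.

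\begin{table}[t]
\centering
\caption{An admissible labeling for the example, with $m=2$}\label{tab:ex}
\begin{tabular}{|l|c|c|}
\hline
Face & Label & Sum\\ \hline\hline
Outer face $p_i$ & $2\mathbf e_i$ & $2$\\ \hline
Inner triangle at $t_i$ & $\mathbf e_{i+1}+\mathbf e_{i+2}$ & $2$\\ \hline
Repeater triangle & $(1,1,1)$ & $3$\\ \hline
\end{tabular}
\end{table}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every planar network with three users on a common face, $\mathcal R_{\rm ent}$ and $\mathcal R_{\rm key}$ both equal the set of nonnegative tuples satisfying \eqref{eq:outer}. In particular,
\[
C_{\rm GHZ}=C_{\rm key}=\min\left(\lambda_1,\lambda_2,\lambda_3,\frac W2\right).
\]
\end{theorem}

Since the optimal key rates are achieved through a pure state of the users, the keys can also be kept secret from the repeaters at no loss of rate.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, all four bounds in \eqref{eq:outer} are met with equality by the achievable tuple
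\[
R=2W-\lambda_1-\lambda_2-\lambda_3,\qquad r_i=\lambda_{i+1}+\lambda_{i+2}-W.
\]
\end{corollary}
\begin{proof}
The equalities follow by substitution. Adding the boundaries of the three parts of an optimal partition gives $R\ge0$. The union of two isolating cuts is a three-way cut, which gives $r_i\ge0$.
\end{proof}

Every pure tripartite qubit stabilizer state is equivalent under local unitaries to a product of GHZ states, Bell pairs and single-qubit states \cite{BFG}. If it contains $\gamma$ GHZ states and $b_i$ Bell pairs between $t_{i+1}$ and $t_{i+2}$, its local entropies are $S_i=\gamma+b_{i+1}+b_{i+2}$. Theorem~\ref{thm:main} thus gives the following result.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the optimal rate of distributing such a state is
\[
\min\left(\frac{\lambda_1}{S_1},\frac{\lambda_2}{S_2},\frac{\lambda_3}{S_3},
\frac{2W}{S_1+S_2+S_3+\gamma}\right),
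\]
where a fraction with denominator zero is infinite.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}

By Section III, it suffices to prove achievability for entanglement. This rests on two lemmas. A \emph{qudit pair} is the state $q^{-1/2}\sum_{y\in\Fq}|y,y\rangle$.

\begin{lemma}\label{lem:label}
If $m$, $r_i$ and $c_e$ are positive multiples of four and \eqref{eq:outer} holds, then an admissible labeling exists.
\end{lemma}

\begin{lemma}\label{lem:scheme}
Suppose that $m\ge1$ and that an admissible labeling exists. For every sufficiently large prime $q$, there is an exact LOCC scheme that consumes $c_e$ qudit pairs on each edge $e$ and produces $2m$ qudit GHZ states, together with $r_i$ qudit pairs between $t_{i+1}$ and $t_{i+2}$ for each $i$.
\end{lemma}

To deduce the theorem, take a positive rational tuple that satisfies \eqref{eq:outer} strictly. Such tuples are dense in the region, because $\lambda_i,W>0$. Lower the capacities to positive rationals so that \eqref{eq:outer} still holds, and scale all rates and capacities by a common integer so that Lemma~\ref{lem:label} applies. Then repeat the scheme of Lemma~\ref{lem:scheme}.

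A maximally entangled or GHZ state can be converted exactly by LOCC into one of any smaller local dimension. The conversions between qubits and qudits therefore cost no rate as $n\to\infty$, and the tuple is achievable.

Steps 1 to 3 below prove Lemma~\ref{lem:label}, and Steps 4 and 5 prove Lemma~\ref{lem:scheme}.

\subsubsection{Distances in the dual graph}
We first translate \eqref{eq:outer} into two properties of $G^*$.
\begin{enumerate}
\item[(D1)] The distance between $p_i$ and $p_j$ is $m_i+m_j$ for $i\ne j$.
\item[(D2)] Every connected subgraph containing $p_1,p_2,p_3$ has length at least $m+m_1+m_2+m_3$.
\end{enumerate}

Consider a path from $p_{i+1}$ to $p_{i+2}$ that uses no boundary edge. Together with the boundary edge between its ends, it forms a cycle of $G^*$, and hence a cut of $G^+$. The only auxiliary edge in this cut is $t_i\infty$. Thus the edges crossed by the path separate $t_i$ from the other users in $G$. By \eqref{eq:cut}, the path has length at least $\lambda_i\ge m_{i+1}+m_{i+2}$.

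The boundary edge itself has length exactly $m_{i+1}+m_{i+2}$. Any other path between these two vertices passes through $p_i$ and splits there into two paths of the preceding kinds. This proves (D1).

A subgraph as in (D2) without boundary edges contains a path of the first kind for every $i$. It therefore crosses a three-way cut, and by \eqref{eq:three} its length is at least $W\ge m+m_1+m_2+m_3$. If the subgraph contains a boundary edge, say $p_1p_2$, then it also contains a path from $p_3$ to $\{p_1,p_2\}$ that avoids this edge. By (D1), its length is at least $(m_1+m_2)+(m_3+m)$. This proves (D2).

We now halve all rates and lengths. It suffices to find a labeling with half-integer values and then double it. All lengths are still even. Subdivide every edge of $G^*$ into edges of length one, and call the result $Q$. Properties (D1) and (D2) hold in $Q$. Moreover, $Q$ is bipartite, with $p_1,p_2,p_3$ in the same class.

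For a vertex $v$ of $Q$, define
\begin{gather*}
g_i(v)=\operatorname{dist}(p_i,v)-m_i,\\
a=\frac{g_2+g_3}{2},\qquad s=\frac{g_3-g_2}{2}.
\end{gather*}
By parity, $a$ and $s$ take integer values. Properties (D1), (D2) and the triangle inequality give
\begin{equation}\label{eq:basic}
g_1+2a\ge m,\qquad a\ge0,\qquad -m_3\le s\le m_2 .
\end{equation}
The values of $(a,s)$ at $p_1,p_2,p_3$ are $(m_1,0)$, $(0,m_2)$ and $(0,-m_3)$, respectively.

\subsubsection{Construction of the labeling}
Define
\begin{equation}\label{eq:k1}
k_1(v)=\max_{\text{walks }\omega\text{ from }p_1\text{ to }v}\ \min_{z\in\omega}a(z).
\end{equation}
Then $0\le k_1\le\min(a,m_1)$ and $k_1(p_1)=m_1$. In particular, $k_1(p_2)=k_1(p_3)=0$.

Every vertex $z$ on a shortest path from $p_1$ to $v$ satisfies $2a(z)\ge m-g_1(z)\ge m-g_1(v)$. Hence
\begin{equation}\label{eq:gk}
g_1+2k_1\ge m .
\end{equation}

Let $v$ and $v'$ be adjacent, with $k_1(v)<k_1(v')$. Since $k_1(v)\ge\min(k_1(v'),a(v))$, we must have $k_1(v)=a(v)$. Then $a(v)<k_1(v')\le a(v')\le a(v)+1$, and integrality gives
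\begin{equation}\label{eq:step}
\begin{gathered}
k_1(v)=a(v),\qquad k_1(v')=a(v')=a(v)+1,\\
g_2(v')=g_2(v)+1,\qquad g_3(v')=g_3(v)+1 .
\end{gathered}
\end{equation}

Write $\Delta$ for the change of a function along an edge, and give each edge the \emph{residual length} $1-|\Delta k_1|\in\{0,1\}$. By \eqref{eq:step}, $|\Delta s|$ is at most the residual length. Let $w(v)$ be the residual distance from $p_1$ to $v$, and set
\begin{gather*}
\bar w=\max\big(|s|,\min(w,m)\big),\\
k_2=\frac{\bar w+s}{2},\qquad k_3=\frac{\bar w-s}{2}.
\end{gather*}
The values of $k_2$ and $k_3$ are half-integers.

Condition (L1) follows from \eqref{eq:basic}, from $m\le m_2,m_3$, from $w(p_1)=0$, and from the values of $s$ at the $p_i$. On every edge of $Q$,
\[
|\Delta k_2|+|\Delta k_3|=\max(|\Delta\bar w|,|\Delta s|)\le1-|\Delta k_1| .
\]
Summing along each subdivided edge gives (L2). Finally, $k_1+k_2+k_3\ge k_1+\min(w,m)$. Thus (L3) will follow from
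\begin{equation}\label{eq:key}
w+k_1\ge m .
\end{equation}

\subsubsection{The overlap inequality}
We now prove \eqref{eq:key}. Let $v_0=p_1,v_1,\dots,v_N$ be any walk in $Q$. Let $\Lambda_j$ be the residual length of its first $j$ edges plus $k_1(v_j)$. We must show that $\Lambda_N\ge m$.

We have $\Lambda_0=m_1$. In one step, $\Lambda$ changes by $-1$ if $k_1$ decreases, and by $+1$ otherwise. By \eqref{eq:step}, every step therefore satisfies
\begin{equation}\label{eq:dom}
\Delta\Lambda\ge\Delta g_2\quad\text{and}\quad\Delta\Lambda\ge\Delta g_3 .
\end{equation}

Call an index $j$ \emph{good} if $\Lambda_j\ge g_1(v_j)+2k_1(v_j)$. The index $0$ is good. A step in which $k_1$ does not increase has $\Delta\Lambda=1+2\Delta k_1\ge\Delta g_1+2\Delta k_1$, so it preserves goodness.

Let $j$ be the last good index, and put $z=v_j$. If $j=N$, then \eqref{eq:gk} finishes the proof. Otherwise $k_1$ increases in the next step, and \eqref{eq:step} gives
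\[
k_1(z)=a(z),\qquad k_1(v_{j+1})=a(z)+1 .
\]
In particular, $\Lambda_j\ge g_1(z)+g_2(z)+g_3(z)$. By \eqref{eq:dom}, for every $l\ge j$,
\begin{subequations}\label{eq:later}
\begin{align}
\Lambda_l&\ge g_1(z)+g_2(z)+g_3(v_l),\label{eq:later-a}\\
\Lambda_l&\ge g_1(z)+g_3(z)+g_2(v_l).\label{eq:later-b}
\end{align}
\end{subequations}

Let $A_i$ be a shortest path from $z$ to $p_i$. We make two observations about $A_2\cup A_3$.

First, no vertex $v_l$ with $l>j$ lies on $A_2\cup A_3$. Suppose that $v_l$ lies on $A_2$, at distance $\delta$ from $z$. Then $g_2(z)=g_2(v_l)+\delta$ and $g_1(z)\ge g_1(v_l)-\delta$. So \eqref{eq:later-a} gives
\[
\Lambda_l\ge g_1(v_l)+2a(v_l)\ge g_1(v_l)+2k_1(v_l),
\]
and $l$ is good, a contradiction. The case of $A_3$ uses \eqref{eq:later-b}.

Second, $a\le a(z)$ on $A_2\cup A_3$, because in each step away from $z$ one of $g_2,g_3$ falls by one and the other rises by at most one. By \eqref{eq:k1}, there is a walk from $p_1$ to $v_{j+1}$ on which $a\ge a(z)+1$. This walk avoids $A_2\cup A_3$.

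Together, the two observations give a walk from $v_N$ to $p_1$ that avoids $A_2\cup A_3$. By Lemma~\ref{lem:sector} in the Appendix, either every walk from $v_N$ to $p_3$ meets $A_1\cup A_2$, or every walk from $v_N$ to $p_2$ meets $A_1\cup A_3$.

In the first case, $A_1$, $A_2$ and a shortest path from $v_N$ to $p_3$ form a connected subgraph containing $p_1,p_2,p_3$. Property (D2) gives
\[
g_1(z)+g_2(z)+g_3(v_N)\ge m,
\]
so $\Lambda_N\ge m$ by \eqref{eq:later-a}. The second case follows from \eqref{eq:later-b} in the same way. This proves \eqref{eq:key}, and with it Lemma~\ref{lem:label}.

\subsubsection{From labels to bilinear forms}
We turn to Lemma~\ref{lem:scheme}. Let $\mathcal K$ be the set of integer vectors with $0\le k_i\le m_i$ and $k_1+k_2+k_3\ge m$. We attach a bilinear form to each $\bk\in\mathcal K$ so that close labels give forms whose difference has small rank. The construction imitates the elimination of the center of a star in an electrical network, with matrices in place of conductances.

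Let $\mathbf J_i$ be the $m_i\times m$ matrix that includes $\Fq^m$ as the first $m$ coordinates. For all large primes $q$, Lemma~\ref{lem:generic} in the Appendix provides $m_i\times m_i$ matrices $\mathbf D_i(k)$ over $\Fq$, $0\le k\le m_i$, such that
\begin{equation}\label{eq:D}
\begin{gathered}
\mathbf D_i(0)=\mathbf 0,\qquad \mathbf D_i(m_i)=\mathbf I,\\
\operatorname{rank}\big(\mathbf D_i(k)-\mathbf D_i(l)\big)=|k-l|,\\
\sum_i\mathbf J_i^T\mathbf D_i(k_i)\mathbf J_i\ \text{ is invertible for all }\bk\in\mathcal K .
\end{gathered}
\end{equation}

Let $\xi=(x,y_1,y_2,y_3)$ with $x\in\Fq^m$ and $y_i\in\Fq^{m_i}$, and let $u\in\Fq^m$. Write $y_i=(y_i^0,y_i^1)\in\Fq^m\times\Fq^{r_i}$. With a second, primed set of such variables, define the bilinear form
\[
B_{\bk}=\sum_{i=1}^3(y_i'-\mathbf J_iu')^T\mathbf D_i(k_i)(y_i-\mathbf J_iu)+x'^Tu+u'^Tx .
\]
By the last property in \eqref{eq:D}, for each $\xi$ there is exactly one $u=u_{\bk}(\xi)$ for which $B_{\bk}$ does not depend on $u'$. This vector is linear in $\xi$. Let $M_{\bk}(\xi',\xi)$ be the value of $B_{\bk}$ at $u=u_{\bk}(\xi)$. In matrix terms, $M_{\bk}$ is a Schur complement of $B_{\bk}$.

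For all $\bk,\bl\in\mathcal K$, we have
\begin{equation}\label{eq:rank}
\operatorname{rank}(M_{\bk}-M_{\bl})\le\|\bk-\bl\|_1 .
\end{equation}
Indeed, $B_{\bk}-B_{\bl}$ has rank at most $\|\bk-\bl\|_1$. Thus the vectors $\xi$ for which $(u_{\bk}(\xi),\xi)$ lies in its right kernel form a subspace of codimension at most $\|\bk-\bl\|_1$. For such $\xi$, uniqueness gives $u_{\bl}(\xi)=u_{\bk}(\xi)$, and hence $M_{\bl}(\cdot,\xi)=M_{\bk}(\cdot,\xi)$.

Now assign the form $M(v)=M_{\bk(v)}$ to every face $v$ of $G^+$. At $p_i$ the label is $m_i\mathbf e_i$, so $u=y_i^0-x$ and
\[
M(p_i)=x'^Ty_i^0+(y_i'^0)^Tx+(y_i'^1)^Ty_i^1-x'^Tx .
\]
The last term does not depend on $i$. It follows that
\begin{equation}\label{eq:user}
M(p_{i+1})-M(p_{i+2})=\beta_i(\xi')^T\alpha_i(\xi),
\end{equation}
where
\begin{align*}
\alpha_i(\xi)&=\big(x,\ y_{i+1}^0-y_{i+2}^0,\ y_{i+1}^1,\ y_{i+2}^1\big),\\
\beta_i(\xi')&=\big(y_{i+1}'^0-y_{i+2}'^0,\ x',\ y_{i+1}'^1,\ -y_{i+2}'^1\big).
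\end{align*}

Let $\mathcal C$ be the image of $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. Summing \eqref{eq:user} over $i$ shows that the image of $\beta=(\beta_1,\beta_2,\beta_3)$ is orthogonal to $\mathcal C$. Both images have dimension $3m+r_1+r_2+r_3$, which is half the dimension of the ambient space. Hence the image of $\beta$ is $\mathcal C^\perp$.

The state $|\mathcal C\rangle\propto\sum_{h\in\mathcal C}|h\rangle$ is a product of three kinds of factors:
\begin{itemize}
\item $m$ GHZ states, coming from $x$;
\item $m$ copies of $\sum_{h_1+h_2+h_3=0}|h_1,h_2,h_3\rangle$, coming from the differences of the $y_i^0$;
\item $r_i$ qudit pairs between $t_{i+1}$ and $t_{i+2}$, coming from $y_i^1$.
\end{itemize}
Local Fourier transforms turn each factor of the second kind into a GHZ state. It therefore remains to produce $|\mathcal C\rangle$.

\subsubsection{The measurement scheme}
Orient the edges of $G$ arbitrarily. Let $N_e$ be the form of the face on the left of $e$ minus that of the face on its right. By (L2) and \eqref{eq:rank}, we can write
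\[
N_e(\xi',\xi)=\beta_e(\xi')^T\alpha_e(\xi)
\]
with linear maps $\alpha_e,\beta_e$ into $\Fq^{c_e}$.

Put $\sigma_{v,e}=1$ if $v$ is the tail of $e$, and $\sigma_{v,e}=-1$ if it is the head. The differences of the face forms telescope around every vertex of $G^+$. After reflecting the drawing if necessary, \eqref{eq:user} gives
\begin{equation}\label{eq:conserve}
\sum_{e\in E:\,e\ni v}\sigma_{v,e}N_e=
\begin{cases}
0,& v\text{ is a repeater},\\
\beta_i^T\alpha_i,& v=t_i .
\end{cases}
\end{equation}

The rest is a standard stabilizer calculation. Let $X(h)|y\rangle=|y+h\rangle$ and $Z(h')|y\rangle=e^{2\pi\mathrm{i}\,h'^Ty/q}|y\rangle$. These two operators commute if and only if $h'^Th=0$. A collection of qudit pairs is fixed by $X(h)\otimes X(h)$ and by $Z(h')\otimes Z(-h')$.

User $t_i$ locally prepares $m_{i+1}+m_{i+2}$ qudit pairs, shared between an ancilla and an output register. For each node $v$, define on its link registers
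\begin{align*}
X_v(\xi)&=\bigotimes_{e\ni v}X(\alpha_e(\xi)),\\
Z_v(\xi')&=\bigotimes_{e\ni v}Z(\sigma_{v,e}\beta_e(\xi')).
\end{align*}
For $v=t_i$, we append the factors $X(\alpha_i(\xi))$ and $Z(-\beta_i(\xi'))$, respectively, acting on the ancilla. By \eqref{eq:conserve}, all these operators commute. Each node measures them jointly and broadcasts the eigenvalues.

For all $\xi$ and $\xi'$, the initial state is fixed by
\[
X(\alpha(\xi))\otimes\bigotimes_vX_v(\xi)
\quad\text{and}\quad
Z(\beta(\xi'))\otimes\bigotimes_vZ_v(\xi'),
\]
where the first factors act on the output registers. These operators commute with all measured operators, so they also fix the state after the measurement.

The output registers are therefore in a known joint eigenspace of the operators $X(h)$, $h\in\mathcal C$, and $Z(h')$, $h'\in\mathcal C^\perp$. Each such eigenspace is spanned by a single vector $X(h_0)Z(h_0')|\mathcal C\rangle$. The users undo this Pauli operator locally and obtain $|\mathcal C\rangle$ exactly. This proves Lemma~\ref{lem:scheme} and Theorem~\ref{thm:main}.

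\section{Planar Networks with $K>3$}

The partition bound \eqref{eq:partition} is tight for any number of users when there are no repeaters \cite{Sun}, and for three users on a common face by Theorem~\ref{thm:main}. We now show that it can fail for five users on a common face.

\subsection{Preliminaries}

The \emph{pentagon network} has users $t_1,\dots,t_5$ and repeaters $u_1,\dots,u_5$. The inner links $u_ju_{j+1}$ have capacity $1$. The outer links $t_ju_j$ and $t_ju_{j+1}$ have capacity $2$. The outer links form a cycle through all ten nodes, which bounds the outer face. The total capacity is $25$.

\subsection{Main Result}

\begin{prop}\label{prop:five}
For the pentagon network, the partition bound \eqref{eq:partition} equals $13/4$, whereas $C_{\rm GHZ}=C_{\rm key}=25/8$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:five}}

\subsubsection{The partition bound}
Consider a partition into $\ell\in\{2,\dots,5\}$ parts, each containing a user, and let $b$ of the parts contain repeaters. The cut outer links have capacity at least $\max(2\ell,4(\ell-b))$. If $b\ge2$, at least $b$ inner links are also cut.

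For $b=1$, the cost is at least $4(\ell-1)$. For $b\ge2$, it is at least $6,8,10,13$ when $\ell=2,3,4,5$, respectively. Thus every ratio in \eqref{eq:partition} is at least $13/4$. Equality holds for the parts $\{t_1,u_1,u_2\}$, $\{t_2\}$, $\{t_3,u_3,u_4\}$, $\{t_4\}$, $\{t_5,u_5\}$.

\subsubsection{Achievability}
A tree of Bell pairs containing all users yields one GHZ state; see, e.g., \cite{Bauml}. Deleting a repeater from the outer cycle gives such a tree with eight outer links. Attaching all users to an inner path on four repeaters gives one with three inner and five outer links.

Use these two kinds of trees at total rates $35/24$ and $5/3$, averaged over the symmetries of the pentagon. Each inner link carries load $1$ and each outer link carries load $2$. The resulting rate is $25/8$.

\subsubsection{Converse}
Consider any sequence of key agreement schemes of rate $R$. Decompose each $\Gamma_v(f,y_v)$ into positive operators of rank one, and include the index of the summand in $Y_v$. Formula \eqref{eq:effects} then defines a refinement of the original law, and the proof of Lemma~\ref{lem:outer} applies to it unchanged.

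Give weight $\mu_C=1/2$ to each of the ten sets $\{t_j\}$ and $C_j=\{t_j,u_j,u_{j+1}\}$. This is a fractional partition of total weight $5$. Let $L$ be the key of $t_1$. Every set contains a user, so Fano's inequality gives
\[
H(Y_C|F)\ge H(L|F)+H(Y_C|L,F)-o(n).
\]
Shearer's inequality gives $\sum_C\mu_CH(Y_C|L,F)\ge H(Y_V|L,F)$. Since $H(L|F)=nR-o(n)$, we obtain
\begin{equation}\label{eq:lower}
\sum_C\mu_CH(Y_C|F)-H(Y_V|F)\ge4nR-o(n).
\end{equation}

Next fix an outcome $(f,y)$ and put $d_e=2^{nc_e}$. Each rank-one operator $\Gamma_v$ is given by a vector, which we view as a tensor with one index per link at $v$. Let $T_C$ be the contraction of these tensors over the links inside $C$. Then
\[
P_C=\|T_C\|_2^2\prod_{e\text{ meets }C}d_e^{-1}.
\]
The sets meeting any given link have total weight $3/2$. Hence
\begin{equation}\label{eq:ratio}
\frac{P_V}{\prod_CP_C^{\mu_C}}
=2^{25n/2}\,\frac{|T_V|^2}{\prod_j\|T_{C_j}\|_2\,\|T_{\{t_j\}}\|_2}.
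\end{equation}

Regard the tensor of $u_j$ as a matrix $\mathbf A_j$. Its rows are indexed by the links to $u_{j-1},t_{j-1}$, and its columns by the links to $u_{j+1},t_j$. Put $\mathbf B_j=\mathbf I\otimes T_{\{t_j\}}$, where the identity acts on the link $u_ju_{j+1}$. Then
\[
T_V=\tr(\mathbf A_1\mathbf B_1\cdots\mathbf A_5\mathbf B_5),\qquad
T_{C_j}=\mathbf A_j\mathbf B_j\mathbf A_{j+1},
\]
and $\|\mathbf B_j\|_\infty\le\|T_{\{t_j\}}\|_2$. By Lemma~\ref{lem:trace} in the Appendix, the last fraction in \eqref{eq:ratio} is at most one. Lemma~\ref{lem:outer} and \eqref{eq:lower} now give $4R\le25/2$, which completes the proof.

\section{Conclusion}

We determined the entanglement and key capacity regions of all planar Bell-pair networks with three users on a common face. Three minimum cuts and one three-way cut describe the region. Apart from conversions between qubits and qudits, one round of Pauli measurements achieves it. We also showed that the partition bound is not always achievable for five users on a common face. The case of four users remains open, as does the three-user problem for networks that are not planar or whose users do not share a face.

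\appendix[Some Useful Lemmas]

\begin{lemma}\label{lem:sector}
Let $p_1,p_2,p_3$ be distinct vertices on a cycle that bounds a face of a plane graph. Let $A_i$ be a path from a vertex $z$ to $p_i$, for $i=1,2,3$. For every vertex $v$, there is an index $i$ such that every walk from $v$ to $p_i$ meets $A_{i+1}\cup A_{i+2}$.
\end{lemma}
\begin{proof}
The claim is immediate if $v$ lies on one of the three paths, so assume that it does not. Draw the graph in a closed disk whose boundary circle meets the graph only at $p_1,p_2,p_3$.

Let $\Omega_i$ be the closed curve that follows $A_{i+1}$ from $z$ to $p_{i+1}$, continues to $p_{i+2}$ along the circular arc avoiding $p_i$, and returns along $A_{i+2}$. In the sum of the three curves the paths cancel and the circle remains. Hence some $\Omega_i$ has nonzero winding number around $v$.

A walk from $v$ to $p_i$ that avoids $A_{i+1}\cup A_{i+2}$ also avoids $\Omega_i$. It could be continued outside the disk to infinity, which would make this winding number zero. So no such walk exists.
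\end{proof}

\begin{lemma}\label{lem:generic}
Let $1\le m\le m_i$ be integers, $i=1,2,3$. For every sufficiently large prime $q$, there are matrices $\mathbf D_i(k)$ over $\Fq$ satisfying \eqref{eq:D}.
\end{lemma}
\begin{proof}
Let $\mathbf E_k$ be the projection onto the first $k$ coordinates, and put $\mathbf D_i(k)=\mathbf U_i\mathbf E_k\mathbf U_i^{-1}$ with $\mathbf U_i$ invertible. Only the last property in \eqref{eq:D} needs proof.

Fix $\bk\in\mathcal K$. The determinant of $\sum_i\mathbf J_i^T\mathbf D_i(k_i)\mathbf J_i$ is a rational function over $\mathbb Q$ of the entries of the $\mathbf U_i$. Since $\sum_i\min(k_i,m)\ge m$, there are subsets of $\{1,\dots,m_i\}$ of sizes $k_i$ whose union contains $\{1,\dots,m\}$. Choose permutation matrices $\mathbf U_i$ so that $\mathbf D_i(k_i)$ projects onto these subsets. The sum is then diagonal with positive diagonal entries. Thus the rational function is not zero.

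As $\mathcal K$ is finite, there are nonsingular integer matrices $\mathbf U_i$ at which none of these functions vanishes. Their reductions modulo any sufficiently large prime have the required properties.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\mathbf A_j,\mathbf B_j$, $j\in\mathbb Z/5\mathbb Z$, be complex square matrices of the same size, and let $\mathbf N=\mathbf A_1\mathbf B_1\cdots\mathbf A_5\mathbf B_5$. Then
\[
|\tr\mathbf N|^2\le\prod_{j=1}^5\|\mathbf A_j\mathbf B_j\mathbf A_{j+1}\|_2\,\|\mathbf B_j\|_\infty .
\]
\end{lemma}
\begin{proof}
We use two standard consequences of the inequalities of Weyl and Horn \cite[Sec.~3.3]{HJ}, valid for all positive exponents. First, the eigenvalues $\nu_l$ of a matrix $\mathbf X$ satisfy $\sum_l|\nu_l|^p\le\|\mathbf X\|_p^p$. Second, $\|\mathbf X\mathbf Y\|_p\le\|\mathbf X\|_{p'}\|\mathbf Y\|_{p''}$ when $1/p=1/p'+1/p''$.

Write $\mathbf T_j=\mathbf A_j\mathbf B_j\mathbf A_{j+1}$. Then
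\[
\mathbf N^2=\mathbf T_1\mathbf B_2\,\mathbf T_3\mathbf B_4\,\mathbf T_5\mathbf B_1\,\mathbf T_2\mathbf B_3\,\mathbf T_4\mathbf B_5 .
\]
If $\nu_l$ are the eigenvalues of $\mathbf N$, it follows that
\begin{align*}
|\tr\mathbf N|^2&\le\Big(\sum_l|\nu_l|^{4/5}\Big)^{5/2}\le\|\mathbf N^2\|_{2/5}\\
&\le\prod_j\|\mathbf T_j\|_2\,\|\mathbf B_j\|_\infty .\qedhere
\end{align*}
\end{proof}

\end{document}
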